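\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\HH{\mathfrak H}
\def\TT{\mathcal T}
\def\LL{\mathcal L}
\def\FF{\mathcal F}
\def\be{\mathbf e}
\def\bff{\mathbf f}
\def\bq{\mathbf q}
\def\Sp{\mathrm{Sp}}
\def\diag{\mathrm{diag}}
\def\smat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{th:main}}
\numberwithin{equation}{section}

\title[Hecke duality and lifts of half-integral weight]
{Hecke duality and the lifting from two elliptic modular forms
to Siegel modular forms of half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Siegel modular forms, Jacobi forms, Hecke duality, Maass relation}
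\subjclass[2020]{11F46 (primary), 11F37, 11F50 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of Hayashida's theorem that the lift of two elliptic
eigenforms to a Siegel modular form of half-integral weight and even degree is,
unless it vanishes, a Hecke eigenform with a prescribed $L$-function.
All degrees and all Euler factors are covered, including the factor at $2$.
The main point is that the required Maass relation follows from a symmetry
of a single Jacobi-Eisenstein series of index $1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Hayashida and Ibukiyama \cite{HI} conjectured a lifting from two elliptic
modular forms to a Siegel modular form of half-integral weight of degree two.
Using a construction proposed by Ikeda, Hayashida \cite{Ha} obtained such a
lifting in every even degree, for weight $k-\frac12$ with $k$ even and subject to
non-vanishing. It is the half-integral weight analogue of the Miyawaki-Ikeda
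lift \cite{Ik2}. This article contains a simpler proof of his theorem.

\subsection{}
Let us state the theorem. We write $S^+_{k-\frac12}(\Gamma_0^{(m)}(4))$ for the
space of cusp forms in the generalized plus-space of degree $m$.
Let $k$ be even and $n\ge2$, and take Hecke eigenforms
$h\in S^+_{k-n+\frac12}(\Gamma_0^{(1)}(4))$ and
$g\in S^+_{k-\frac12}(\Gamma_0^{(1)}(4))$.
Let $\psi$ be the first Fourier-Jacobi coefficient of the Ikeda lift $I_{2n}(h)$,
and let $F=\sigma(\psi)\in S^+_{k-\frac12}(\Gamma_0^{(2n-1)}(4))$ be its image under
the Eichler-Zagier-Ibukiyama correspondence. The lift is
\begin{equation}\label{eq:lift}
 \FF_{h,g}(\tau):=\frac16\int_{\Gamma_0^{(1)}(4)\backslash\HH_1}
 F\left(\smat{\tau}{0}{0}{\omega}\right)\overline{g(\omega)}\,
 \mathrm{Im}(\omega)^{k-\frac52}\,d\omega\qquad(\tau\in\HH_{2n-2}).
\end{equation}

\begin{mainthm}[{\cite[Theorem 8.3]{Ha}}]
The function $\FF_{h,g}$ lies in $S^+_{k-\frac12}(\Gamma_0^{(2n-2)}(4))$.
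If it is not zero, it is an eigenform of the Hecke operators at all primes, and
\[
 L(s,\FF_{h,g})=L(s,g)\prod_{i=1}^{2n-3}L(s-i,h).
\]
\end{mainthm}

Here $L(s,\,\cdot\,)$ is Zhuravlev's $L$-function completed by an Euler factor
at $2$ (\S\ref{ss:L}).

The proof runs as follows. Put $r=2n-2$. A Hecke operator $\TT$ of degree $r$ can
be applied to the Jacobi-Eisenstein series $E^{(2r)}$ of index $1$ through the first
$r$ coordinates or through the last $r$. The results agree:
\begin{equation}\label{eq:intro}
 E^{(2r)}|\TT^\uparrow=E^{(2r)}|\TT^\downarrow .
\end{equation}
We prove this by interchanging the two blocks, without computing either side.
Applying the Siegel $\Phi$-operator $r-1$ times leaves $\TT^\uparrow$ unchanged and turns
$\TT^\downarrow$ into an operator of degree one. The resulting identity holds for
infinitely many weights, so it is inherited by $\psi$. Pairing with $g$ gives the
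theorem.

\subsection{About the earlier proofs}
The identity for $\psi$ (Theorem \ref{th:maass}) is the generalized Maass relation of
\cite{Ha}, written for Jacobi forms of index $1$. We keep from \cite{Ha} the plan of
proving it first for Eisenstein series and the use of the Siegel operator.
The interpolation in the weight is Ikeda's \cite{Ik}.
Most of \cite{Ha} is occupied by the Eisenstein case, which is treated there by
extending Yamazaki's computation \cite{Ya}. This involves Jacobi forms of matrix index
and of half-integral weight, index-shift maps, generalized Gauss sums, a decomposition
of Fourier-Jacobi coefficients into Eisenstein series and a linear independence
statement. All of this is replaced by \eqref{eq:intro}.

Atobe \cite{At} has developed a general theory of Miyawaki liftings, including
half-integral weight, along the representation-theoretic lines of \cite{Ik2}.
It uses the Ikeda-Yamana lifting, degenerate principal series and Jacquet modules
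of metaplectic groups. To deduce Theorem \ref{th:main} from it one must also translate
the plus-space and its Hecke operators at $2$ into that language.
We need none of these tools.

\subsection{About Hecke duality}
Identities of the shape \eqref{eq:intro} are known as Hecke duality relations.
The case $r=1$ of \eqref{eq:intro} is due to Bringmann and Heim
\cite[Theorem 1.3]{BH}, and Garrett and Heim \cite{GH} established a Hecke duality for
Ikeda lifts. Our proof is a form of Gelfand's trick, applied to the double coset
representatives from Garrett's pullback formula \cite{Ga}. The Heisenberg part is
removed by a support argument of the kind used for the Hecke algebra of the Jacobi
group (cf. \cite{Mu}).

\medskip\noindent\textit{Remark 1.1.}
From \cite{Ha} we take only definitions. The recursion in \S\ref{s:phi} is an analogue
of Krieg's formula \cite{Kr} and appears in \cite[\S6]{Ha}. We prove it here, by one
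count of lattices that is valid for all primes.

\medskip\noindent\textit{Remark 1.2.}
The condition $n\ge2$ only says that the degree $2n-2$ is positive. For $n=1$ we have
$F=h$, and \eqref{eq:lift} is the constant $\langle h,g\rangle$. It vanishes unless
$L(s,g)=L(s,h)$, which is the formula of the theorem with the product read as
$L(s,h)^{-1}$. The non-vanishing of $\FF_{h,g}$ is a separate problem; see
\cite[\S9]{Ha}, \cite{KY} and \cite{At}.

\subsection{}
Sect.~2 collects the definitions and the results that we quote. The duality
\eqref{eq:intro} is proved in Sect.~3, and the Siegel operator is treated in Sect.~4.
In Sect.~5 we deduce the Maass relation and the main theorem.

\section{Notation and definitions}

Vectors are rows, and matrices act on them from the right. The weights $k$ and $\ell$
are even, and $p$ is an arbitrary prime unless we say otherwise.

\smallskip
$\HH_m$ : the Siegel upper half space of degree $m$

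$\Gamma_m:=\Sp_m(\Z)$, a group of matrices of size $2m$

$e(x):=\exp(2\pi\sqrt{-1}\,\mathrm{tr}\,x)$, and $T[U]:={}^tUTU$

$\delta(\mathcal S):=1$ if the statement $\mathcal S$ holds, and $0$ otherwise

$\Lambda:=\Z^{2m}$, with standard basis $\be_1,\dots,\be_m,\bff_1,\dots,\bff_m$

$\langle(\lambda,\mu),(\lambda',\mu')\rangle:=\lambda\,{}^t\mu'-\mu\,{}^t\lambda'$ :
the symplectic form on $\Q^{2m}$

\subsection{Jacobi group}
Let $G_m$ be the semidirect product of $\Sp_m(\Q)$ and the Heisenberg group
$\{[x,\kappa]\mid x\in\Q^{2m},\ \kappa\in\Q\}$, with
\[
 [x,\kappa][x',\kappa']=[x+x',\kappa+\kappa'+\langle x,x'\rangle],\qquad
 [x,\kappa]M=M[xM,\kappa].
\]
Its integral points form the group $\Gamma_m^J$. For $M=\smat ABCD$ and a function
$\phi$ on $\HH_m\times\C^m$, the action of weight $\ell$ and index $1$ is
\begin{align*}
 (\phi|_\ell M)(\tau,z)&=\det(C\tau+D)^{-\ell}e(-z(C\tau+D)^{-1}C\,{}^tz)\,
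   \phi(M\tau,z(C\tau+D)^{-1}),\\
 (\phi|[(\lambda,\mu),\kappa])(\tau,z)&=
   e(\lambda\tau\,{}^t\lambda+2\lambda\,{}^tz+\lambda\,{}^t\mu+\kappa)\,
   \phi(\tau,z+\lambda\tau+\mu).
\end{align*}
For $m\le N$ the group $G_m$ embeds in $G_N$ through the first $m$ coordinates and
through the last $m$ coordinates. We mark these embeddings by $\uparrow$ and
$\downarrow$. The subgroups $G_m^\uparrow$ and $G_{N-m}^\downarrow$ commute.

For a rational symmetric matrix $T=\smat{T_0}{{}^tR/2}{R/2}{1}$ of size $m+1$ we put
$\bq^T:=e(T_0\tau)\,e(R\,{}^tz)$. If $\eta=\smat AB0D[(\lambda,\mu),\kappa]\in G_m$,
the formulas above give
\begin{equation}\label{eq:q}
 \bq^T|_\ell\,\eta=\zeta_\eta(T)\,|\det U_\eta|^{\ell}\,\bq^{T[U_\eta]},\qquad
 U_\eta:=\smat A0\lambda1,
\end{equation}
where $\zeta_\eta(T)$ is a root of unity independent of $\ell$.

\subsection{Jacobi forms and the map $\sigma$}
The space $J_\ell^{(m)}$ of Jacobi forms of index $1$ consists of the holomorphic
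$\Gamma_m^J$-invariant functions $\sum a(T)\bq^T$, where $T\ge0$ is half-integral.
Cusp forms involve only $T>0$, and $J_\ell^{(0)}=\C$.
Each $\phi\in J_k^{(m)}$ has a unique expansion
\[
 \phi=\sum_{\mu\in(\Z/2\Z)^m}\phi_\mu(\tau)\,\theta_\mu(\tau,z),\qquad
 \theta_\mu:=\sum_{\lambda\in\mu/2+\Z^m}e(\lambda\tau\,{}^t\lambda+2\lambda\,{}^tz),
\]
and we put $\sigma(\phi)(\tau):=\sum_\mu\phi_\mu(4\tau)$. The map $\sigma$ is an
isomorphism from the cusp forms in $J_k^{(m)}$ onto
$S^+_{k-\frac12}(\Gamma_0^{(m)}(4))$ (\cite[Theorem 5.4]{EZ}, \cite[Theorem 1]{Ib}).

Write $\theta:=\theta_0$. As usual, the covering group consists of pairs $(M,\varphi)$
with $\varphi$ holomorphic and $|\varphi(\tau)|^2=|\det(C\tau+D)|$, and
$\Gamma^*$ is the subgroup of all $(M,\theta(M\tau,0)/\theta(\tau,0))$ with
$M\in\Gamma_0^{(m)}(4)$. The theta transformation formula
(cf. \cite[Chapter 1]{AZ}) says that
\begin{equation}\label{eq:theta}
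 \varphi^{-1}\cdot\theta|_0M=\theta\qquad\text{for }(M,\varphi)\in\Gamma^*.
\end{equation}

\subsection{Hecke operators}\label{ss:hecke}
For $0\le\nu\le m$ put $t_\nu:=\diag(p^{-1}1_\nu,1_{m-\nu},p1_\nu,1_{m-\nu})$.
By the symplectic elementary divisor theorem, $M\mapsto\Lambda M$ identifies
$\Gamma_m\backslash\Gamma_mt_\nu\Gamma_m$ with
\[
 \LL_{\nu,m}:=\{\text{self-dual lattices }L\subset\Q^{2m}\mid
   pL\subset\Lambda,\ [L+\Lambda:\Lambda]=p^\nu\}.
\]
We call $\nu$ the \textit{type} of $L$. By duality $p\Lambda\subset L$. Every coset has
a representative with $C=0$.

Consider any right $G_m$-module. For a vector $v$ fixed by all $[x,\kappa]$ with
$x\in p\Lambda$ and $\kappa\in\Z$ we put
\[
 \Pi v:=p^{-2m}\sum_{x\in\Lambda/p\Lambda}v|[x,0].
\]
This vector is fixed by the integral Heisenberg group, and $\Pi$ commutes with
$\Gamma_m$. If $v$ is fixed by $\Gamma_m^J$ and $L=\Lambda M$, then $v_L:=v|M$ depends
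only on $L$, and
\[
 v|\TT_{\nu,m}:=p^{\nu/2}\sum_{L\in\LL_{\nu,m}}\Pi v_L
\]
is again fixed by $\Gamma_m^J$. We have $\TT_{0,m}=1$, and we set $\TT_{\nu,m}=0$ unless
$0\le\nu\le m$. Through the two embeddings we obtain functions
$\phi|\TT_{\nu,m}^\uparrow$ and $\phi|\TT_{\nu,m}^\downarrow$ on $\HH_N\times\C^N$ for
$\phi\in J_\ell^{(N)}$.

The Hecke operators $\tilde T_{\nu,m-\nu}(p^2)$ on the plus-space satisfy
\begin{equation}\label{eq:ibu}
 \sigma(\phi)|\tilde T_{\nu,m-\nu}(p^2)=p^{m(k-m-\frac32)}\,\sigma(\phi|\TT_{\nu,m}).
\end{equation}
For odd $p$ this is \cite[Theorem 2]{Ib} in our normalization. For $p=2$ it is the
definition (see \cite[\S4.3]{Ha}, where the operator on Jacobi forms is
$p^{2m-k(m+1)-\nu/2}\TT_{\nu,m}$). We therefore let $\TT_{\nu,m}$ act on the plus-space
through $\sigma$. In degree one, $p^{k-5/2}\TT_{1,1}$ is Kohnen's operator $T^+(p^2)$,
which is hermitian on cusp forms for every $p$ (\cite[Theorem 5.4]{EZ}, \cite{Ko}).

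\subsection{$L$-functions}\label{ss:L}
We recall the definition from \cite{Zh1,Zh2}. Let $p$ be odd. The double coset
$\Gamma^*(t_\nu,p^{\nu/2})\Gamma^*$ has one left coset $\Gamma^*(M_L,\varphi_L)$ for each
$L\in\LL_{\nu,m}$. Here $L=\Lambda M_L$, and we may take $M_L=\smat**0{D_L}$ with $D_L$
upper triangular with diagonal entries $p^{\epsilon_1(L)},\dots,p^{\epsilon_m(L)}$.
Then $\varphi_L$ is $(\det D_L)^{1/2}$ times a fourth root of unity. The image of the
double coset under Zhuravlev's isomorphism is
\begin{equation}\label{eq:Psi}
 \Psi_{\nu,m}:=\sum_{L\in\LL_{\nu,m}}
 \Big(\frac{\varphi_L}{|\varphi_L|}\Big)^{1-2k}\prod_{j=1}^m(p^{-j}X_j)^{\epsilon_j(L)}.
\end{equation}
These Laurent polynomials generate the ring of invariants under permutations and
inversions of the $X_j$.

Let $G\in S^+_{k-\frac12}(\Gamma_0^{(m)}(4))$ be an eigenform. Express the coefficients of
\begin{equation}\label{eq:euler}
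 \prod_{j=1}^m(1-X_jY)(1-X_j^{-1}Y)
\end{equation}
in terms of the $\Psi_{\nu,m}$, and replace $\Psi_{\nu,m}$ by the eigenvalue of
$\TT_{\nu,m}$ on $G$. The result is the Euler factor $Q_{G,p}(Y)$. Following
\cite[\S2.9]{Ha}, the factor $Q_{G,2}$ is given by the same expression in $p$ and the
eigenvalues, taken at $p=2$ (the proof of Corollary \ref{cor:param} makes this
expression precise). Then
\[
 L(s,G):=\prod_pQ_{G,p}(p^{k-\frac32-s})^{-1}.
\]
In degree one the $L$-function is that of the Shimura correspondent. If
$p^{k-n-\frac12}(\alpha_p+\alpha_p^{-1})$ and $p^{k-\frac32}(\beta_p+\beta_p^{-1})$ are the
eigenvalues of $T^+(p^2)$ on $h$ and $g$, then
\[
 L(s,h)=\prod_{p,\pm}(1-\alpha_p^{\pm1}p^{k-n-\frac12-s})^{-1},\qquad
 L(s,g)=\prod_{p,\pm}(1-\beta_p^{\pm1}p^{k-\frac32-s})^{-1}.
\]

\subsection{Eisenstein series and the Ikeda lift}\label{ss:ikeda}
For $\ell>m+2$ let $E_\ell^{(m)}\in J_\ell^{(m)}$ be the first Fourier-Jacobi coefficient
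of the Siegel-Eisenstein series of degree $m+1$, scaled to have constant term $1$.
By \cite[Satz 7]{Bo} it is a constant multiple of the absolutely convergent
Jacobi-Eisenstein series
\begin{equation}\label{eq:eis}
 \sum_{M\in\Gamma_{m,\infty}\backslash\Gamma_m}\ \sum_{\lambda\in\Z^m}
   1|_\ell[(\lambda,0),0]M,
\end{equation}
where $\Gamma_{m,\infty}$ is the subgroup defined by $C=0$.

For a positive definite rational matrix $T$ of size $2n$ write
$(-1)^n\det(2T)=D_Tf_T^2$, with $D_T$ a fundamental discriminant (or $1$) and
$f_T\in\Q_{>0}$. For a prime $q$ let $\tilde F_q(T,X)$ be the Laurent polynomial
attached in \cite{Ik} to the Siegel series. It depends only on the
$\mathrm{GL}_{2n}(\Z_q)$-class of $T$ and equals $1$ for almost all $q$. It is non-zero
if $T$ is half-integral over $\Z_q$, and we define it to be $0$ otherwise.
By \cite{Ik}, the coefficients of $\bq^T$ in $\psi$ and in $E_\ell^{(2n-1)}$ are
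\begin{equation}\label{eq:coef}
 c(|D_T|)\,f_T^{k-n-\frac12}\prod_q\tilde F_q(T,\alpha_q),\qquad
 c_\ell(|D_T|)\,f_T^{\ell-n-\frac12}\prod_q\tilde F_q(T,q^{\ell-n-\frac12}),
\end{equation}
respectively. Here $c(\,\cdot\,)$ denotes the Fourier coefficients of $h$, and
$c_\ell(|D|)$ is $L(1+n-\ell,\chi_D)$ times a non-zero factor depending only on $\ell$
and $n$. Since $\chi_{D_T}(-1)=(-1)^{\ell-n}$, we have $c_\ell(|D_T|)\ne0$.

\section{Action of Hecke operators on Jacobi-Eisenstein series}

In this section we prove \eqref{eq:intro} for any $r\ge1$. Put $G:=G_{2r}$. Let $P$ be the
subgroup of all $\rho=\smat AB0D[(0,\mu),\kappa]$, and let $\chi$ be its character
$\chi(\rho):=1|_\ell\rho=(\det D)^{-\ell}e(\kappa)$. The group $G$ acts on
\[
 I:=\{v:G\to\C\mid v(\rho\gamma)=\chi(\rho)^{-1}v(\gamma)\text{ for all }\rho\in P\}
\]
by $(v|\eta)(\gamma):=v(\gamma\eta^{-1})$. Let $\Delta$ be the group generated by
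$\Gamma_r^{J\uparrow}$ and $\Gamma_r^{J\downarrow}$. It contains the integral
Heisenberg group of $G$. For a diagonal matrix $d=\diag(d_1,\dots,d_r)$ of positive
integers we put
\[
 \xi_d:=\begin{pmatrix}1_{2r}&0\\S&1_{2r}\end{pmatrix}\in\Gamma_{2r},\qquad
 S:=\begin{pmatrix}0&d\\d&0\end{pmatrix}.
\]

\begin{lemma}\label{lem:support}
Suppose that $v\in I$ is fixed by $\Delta$ and by a principal congruence subgroup
$\Gamma'$ of $\Gamma_{2r}$. If $v(\xi_d)=0$ for all $d$, then $v=0$.
\end{lemma}

\begin{proof}
Assume that $v(\gamma)\ne0$ for some $\gamma=[x,\kappa]M$. Let $V$ be the Lagrangian
subspace spanned by the last $2r$ rows of $M$, and write
$\Q^{4r}=W^\uparrow\oplus W^\downarrow$ according to the two embeddings.
The condition $V\cap W^\downarrow=0$ defines a non-empty Zariski open set of matrices
$M$, and $\Gamma'$ is Zariski dense in $\Sp_{2r}$. After multiplying $\gamma$ on the
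right by an element of $\Gamma'$, we may thus assume that $V$ is the graph of a map
$W^\uparrow\to W^\downarrow$. This map reverses the sign of the symplectic form.
By the symplectic elementary divisor theorem, a further multiplication by an element of
$\Gamma_r^\uparrow\Gamma_r^\downarrow$ brings it to the form
$\be_i\mapsto d_i^{-1}\bff_{r+i}$, $\bff_i\mapsto d_i\be_{r+i}$.
Then $V$ is spanned by the rows of $(S\ \,1_{2r})$, so $M\in P\xi_d$. Hence the function
\[
 b(\lambda):=v([(\lambda,0),0]\,\xi_d)\qquad(\lambda\in\Q^{2r})
\]
is non-zero at some $\lambda$. We show that this $\lambda$ is integral.

From $[(\lambda,\mu),0]=[(0,\mu),\lambda\,{}^t\mu]\,[(\lambda,0),0]$ we get, for all
$\lambda$ and $\mu$,
\begin{equation}\label{eq:b}
 v([(\lambda,\mu),0]\,\xi_d)=e(-\lambda\,{}^t\mu)\,b(\lambda).
\end{equation}
The element $\xi_d$ normalizes the integral Heisenberg group, which fixes $v$.
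Therefore $b$ is periodic modulo $\Z^{2r}$, and for $\mu\in\Z^{2r}$ we have
\[
 b(\lambda)=v([(\lambda,0),0][(0,\mu),0]\,\xi_d)=e(-2\lambda\,{}^t\mu)\,b(\lambda).
\]
So $2\lambda\in\Z^{2r}$. Next fix $i$, and let $B$ be the matrix of size $2r$ whose only
non-zero entry is $B_{ii}=2$. Then $BSB=0$, the matrix $SBS$ is diagonal, and
\[
 \xi_d\begin{pmatrix}1&B\\SBS&1\end{pmatrix}
 =\begin{pmatrix}1-BS&B\\0&1+SB\end{pmatrix}\xi_d .
\]
The second factor on the left lies in $\Delta$. The first factor on the right lies in
the kernel of $\chi$, because $SB$ is nilpotent. Since $\lambda B$ is integral,
\eqref{eq:b} and the periodicity give
\[
 b(\lambda)=v([(\lambda-\lambda BS,\lambda B),0]\,\xi_d)=e(-2\lambda_i^2)\,b(\lambda).
\]
Thus $2\lambda_i^2\in\Z$, that is, $\lambda_i\in\Z$. It follows that
$b(\lambda)=b(0)=v(\xi_d)=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:duality}
For $\ell>2r+2$ and every $\nu$ we have
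$E_\ell^{(2r)}|\TT_{\nu,r}^\uparrow=E_\ell^{(2r)}|\TT_{\nu,r}^\downarrow$.
\end{prop}

\begin{proof}
As $\ell$ is even, $\chi$ is trivial on $P\cap\Gamma_{2r}^J$. So there is a $v_0\in I$
which equals $1$ on $\Gamma_{2r}^J$ and vanishes outside $P\Gamma_{2r}^J$. On the span of
the translates of $v_0$, the map
\[
 v\longmapsto\sum_{\gamma\in P\backslash G}v(\gamma)\cdot1|_\ell\gamma
\]
is given by absolutely convergent series. It commutes with $G$ and sends $v_0$ to
\eqref{eq:eis}. It therefore suffices to show that
$v^\uparrow:=v_0|\TT_{\nu,r}^\uparrow$ and $v^\downarrow:=v_0|\TT_{\nu,r}^\downarrow$
are equal.

Both are fixed by $\Delta$, by \S\ref{ss:hecke}. Both are also fixed by the principal
congruence subgroup of level $p^2$, since each element $M[x,0]$ occurring in the two
operators conjugates this subgroup into $\Gamma_{2r}^J$.
Let $\iota\in P\cap\Gamma_{2r}$ be the involution that interchanges $\be_i$ with
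$\be_{r+i}$ and $\bff_i$ with $\bff_{r+i}$. It fixes $v_0$ and interchanges the two
embeddings, so $v^\downarrow=v^\uparrow|\iota$. It commutes with $\xi_d$, so
\[
 v^\downarrow(\xi_d)=v^\uparrow(\xi_d\,\iota)=v^\uparrow(\iota\,\xi_d)=v^\uparrow(\xi_d).
\]
Now apply Lemma \ref{lem:support} to $v^\uparrow-v^\downarrow$.
\end{proof}

\section{Commutation with the Siegel operator}\label{s:phi}

In this section we move $\Phi$ past $\TT_{\nu,m}^\downarrow$ and compare the outcome with
\eqref{eq:Psi}. Let $1\le m\le N$ and $\phi\in J_\ell^{(N)}$. The group $G_m$ acts through
the last $m$ coordinates. We write $\be:=\be_m$, $\bff:=\bff_m$ and
$\Lambda=\Lambda'\oplus\Z\be\oplus\Z\bff$, and we put $W':=\Lambda'\otimes\Q$.

\subsection{The Siegel operator}
Since $\Sp_N(\Q)=\Gamma_N\cdot\{C=0\}$, formula \eqref{eq:q} shows that every linear
combination $\phi'$ of $G_N$-translates of $\phi$ is a series in the $\bq^T$ with $T\ge0$.
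Let $\Phi\phi'$ be its limit as $\mathrm{Im}\,\tau_{NN}\to\infty$. This is the sum of the
terms with $T_{NN}=0$. It does not depend on $z_N$ or on the last column of $\tau$, so it
is a function on $\HH_{N-1}\times\C^{N-1}$. Setting $z_N$ and the off-diagonal entries of
that column equal to zero, we see that $\Phi$ commutes with $G_{N-1}^\uparrow$.
Also $\Phi E_\ell^{(N)}=E_\ell^{(N-1)}$, by the same property of Siegel-Eisenstein series.

For $\epsilon\in\Z$, $w\in W'$ and $c\in\Q$ define $a_\epsilon,u_{w,c}\in\Sp_m(\Q)$ by
\begin{align*}
 a_\epsilon&:\ \be\mapsto p^{-\epsilon}\be,&&\bff\mapsto p^\epsilon\bff,&&y\mapsto y,\\
 u_{w,c}&:\ \be\mapsto\be+w+c\bff,&&\bff\mapsto\bff,&&y\mapsto y+\langle y,w\rangle\bff
 \qquad(y\in W').
\end{align*}
For $\lambda,\mu\in\Q$ we have
\begin{equation}\label{eq:phi}
 \Phi(\phi'|a_\epsilon[\mu\bff,0]u_{w,c})=p^{-\epsilon\ell}\,\Phi\phi',\qquad
 \Phi(\phi|[\lambda\be,0])=\delta(\lambda\in\Z)\,\Phi\phi .
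\end{equation}
Indeed, the element in the first formula changes only $z_N$ and the last row and column
of $\tau$, and its factor of automorphy is $p^{\epsilon\ell}$. In the second formula, a
term $\bq^T$ of $\phi$ contributes only if $\lambda^2+R_N\lambda+T_{NN}=0$. This is a monic
equation over $\Z$, so $\lambda$ is an integer, and then $[\lambda\be,0]$ fixes $\phi$.

\subsection{A count of lattices}
Let $L\in\LL_{\nu,m}$. Then $L\cap\Q\bff=p^\epsilon\Z\bff$ with $\epsilon\in\{0,\pm1\}$.
Let $L'$ be the projection of $L\cap\bff^\perp$ to $W'$. We say that $L$ \textit{lies over}
$(\epsilon,L')$. By self-duality $L$ contains a vector $p^{-\epsilon}(\be+w+c\bff)$.
Together with $p^\epsilon\bff$ it spans a unimodular plane, which splits off. Hence $L'$
is self-dual and
\begin{equation}\label{eq:L}
 L=(L'\oplus p^{-\epsilon}\Z\be\oplus p^\epsilon\Z\bff)\,u_{w,c}.
\end{equation}
The lattices \eqref{eq:L} with given $(\epsilon,L')$ are listed without repetition by
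letting $w$ run over representatives modulo $p^\epsilon L'$ and $c$ over representatives
modulo $p^{2\epsilon}\Z$. Testing on generators, we see that $pL\subset\Lambda$ if and
only if $pL'\subset\Lambda'$ and
\begin{equation}\label{eq:cond}
 pw\in L',\qquad p^{1-\epsilon}w\in\Lambda',\qquad p^{1-\epsilon}c\in\Z .
\end{equation}

\begin{lemma}\label{lem:count}
Let $L'\in\LL_{\nu',m-1}$ and put $\Theta:=\Pi(\Phi\phi)_{L'}$, where $G_{m-1}$ acts through
the last $m-1$ coordinates of $\Phi\phi$. The sum of $\Phi(\Pi\phi_L)$ over all
$L\in\LL_{\nu,m}$ lying over $(\epsilon,L')$ equals
\[
 \Theta\times\begin{cases}
 p^{\ell-1}&\text{if }\epsilon=-1,\ \nu=\nu'+1,\\
 p^{2m-\ell}&\text{if }\epsilon=1,\ \nu=\nu'+1,\\
 p^{\nu}&\text{if }\epsilon=0,\ \nu=\nu',\\
 p^{2m-\nu}-p^{\nu-2}&\text{if }\epsilon=0,\ \nu=\nu'+2,\\
 0&\text{otherwise.}
 \end{cases}
\]
\end{lemma}

\begin{proof}
Write $L'=\Lambda'M'$, so that $L=\Lambda M'a_\epsilon u_{w,c}$. Represent
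$\Lambda/p\Lambda$ by vectors $x=x'+\lambda\be+\mu\bff$ with $x'\in\Lambda'$ and
$0\le\lambda,\mu<p$. With $\mu':=\mu-\lambda c-\langle x',w\rangle$ we have
$xu_{w,c}^{-1}=x'-\lambda w+\lambda\be+\mu'\bff$. The group law then gives
\[
 M'a_\epsilon u_{w,c}[x,0]=[p^\epsilon\lambda\be,0]\cdot
 M'[-\lambda w,c\lambda^2-\lambda\mu][x',0]\cdot a_\epsilon[\mu'\bff,0]u_{w,c}.
\]
The middle factor commutes with $\Phi$. By \eqref{eq:phi},
\begin{equation}\label{eq:term}
 \Phi(\phi_L|[x,0])=\delta(p^\epsilon\lambda\in\Z)\,p^{-\epsilon\ell}\,e(c\lambda^2)\,
 (\Phi\phi)_{L'}|[-\lambda w,0][x',0].
\end{equation}
If $w\in\Lambda'$ and $c\in\Z$, then $u_{w,c}\in\Gamma_m$. In that case $L$ has type
$\nu'+|\epsilon|$, and averaging over $x$ gives
\begin{equation}\label{eq:integral}
 \Phi(\Pi\phi_L)=p^{-\epsilon\ell}\min(1,p^\epsilon)\,\Theta .
\end{equation}

For $\epsilon=-1$, the conditions \eqref{eq:cond} leave only $w=0$, $c=0$. For
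$\epsilon=1$ they leave $w\in\Lambda'/pL'$ and $c\in\Z/p^2\Z$, which gives $p^{2m}$
lattices. Both cases follow from \eqref{eq:integral}.

Let $\epsilon=0$. Then $w$ runs over the $p^{2m-2-\nu'}$ classes of
$p^{-1}(L'\cap\Lambda')/L'$, and $c$ runs over $p^{-1}\Z/\Z$. Summing \eqref{eq:term}
over $c$ leaves only $\lambda=0$. So for each $w$ the $p$ lattices together
contribute $\Theta$. It remains to find their types.

Exactly $p^{\nu'}$ classes have a representative $w\in\Lambda'$. For such $w$ we have
$u_{w,c}\in u_{0,c}\Gamma_m$. The lattice with $c=0$ has type $\nu'$ and contributes
$\Theta$ by \eqref{eq:integral}. The other $p-1$ lattices have type $\nu'+1$, and their
contributions must add up to $0$.

For the remaining $p^{2m-2-\nu'}-p^{\nu'}$ classes, $w$ lies outside $L'+\Lambda'$, which
is the dual of $L'\cap\Lambda'$. So $\langle y,w\rangle\notin\Z$ for some
$y\in L'\cap\Lambda'$, and hence $p^{-1}\bff\in L+\Lambda$. It follows that
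\[
 L+\Lambda=(L'+\Lambda'+\Z w)\oplus\Z\be\oplus p^{-1}\Z\bff .
\]
Thus $L$ has type $\nu'+2$ for every $c$.
\end{proof}

\subsection{The polynomials $P_{\nu,m}$}
Put $P_{0,0}:=1$, and $P_{\nu,m}:=0$ unless $0\le\nu\le m$. For the other indices define
$P_{\nu,m}(X_1,\dots,X_m)$ by
\begin{equation}\label{eq:rec}
\begin{split}
 P_{\nu,m}:={}&p^\nu P_{\nu,m-1}+p^m(X_m+X_m^{-1})P_{\nu-1,m-1}\\
 &+(p^{2m+1-\nu}-p^{\nu-1})P_{\nu-2,m-1}.
\end{split}
\end{equation}
For example, $P_{0,1}=1$ and $P_{1,1}=p(X_1+X_1^{-1})$.

\begin{prop}\label{prop:phi}
\textup{(1)} With $X_m=p^{\ell-m-\frac12}$ we have
\[
\begin{split}
 \Phi(\phi|\TT_{\nu,m}^\downarrow)=(\Phi\phi)\big|\big\{
 &p^\nu\TT_{\nu,m-1}^\downarrow+p^m(X_m+X_m^{-1})\TT_{\nu-1,m-1}^\downarrow\\
 &+(p^{2m+1-\nu}-p^{\nu-1})\TT_{\nu-2,m-1}^\downarrow\big\}.
\end{split}
\]
\textup{(2)} If $p$ is odd, then $\Psi_{\nu,m}=P_{\nu,m}$.
\end{prop}

\begin{proof}
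For (1), sum Lemma \ref{lem:count} over $(\epsilon,L')$ and multiply by $p^{\nu/2}$.

We prove (2). The series $\theta|_0t_\nu$ is the sum defining $\theta$, extended over
$\lambda\in p^{-1}\Z^\nu\times\Z^{m-\nu}$. The average $\Pi$ removes the terms with
$2\lambda\notin\Z^m$. As $p$ is odd, $\Pi(\theta|_0t_\nu)=\theta$. Because $\Pi$ commutes
with $\Gamma^*$, formula \eqref{eq:theta} extends this to the whole double coset:
\[
 \Pi(\theta|_0M_L)=p^{-\nu/2}\varphi_L\,\theta\qquad(L\in\LL_{\nu,m}).
\]
Let $E:=E_\ell^{(m)}$ for some $\ell>m+2$. A half-integral $T$ of rank one with last entry
$1$ is ${}^t(\lambda,1)(\lambda,1)$ with $\lambda\in\Z^m$. By the invariance of $E$ under
$[(\lambda,0),0]$, the terms of rank one in $E$ add up to $\theta$. Since \eqref{eq:q}
preserves ranks, the constant term of $\Pi E_L$ is
\[
 \Phi^m(\Pi E_L)=(\det D_L)^{-\ell}\,p^{-\nu/2}\varphi_L .
\]
As $k$ is even, the exponent $1-2k$ in \eqref{eq:Psi} can be replaced by $1$. Therefore
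\[
 \Psi_{\nu,m}=p^{\nu/2}\sum_{L\in\LL_{\nu,m}}\Phi^m(\Pi E_L)
 \prod_{j=1}^m(p^{\ell-j-\frac12}X_j)^{\epsilon_j(L)}.
\]
If $L$ lies over $(\epsilon,L')$, then $\epsilon_m(L)=\epsilon$. Deleting the rows and
columns numbered $m$ and $2m$ from $M_L$ gives a matrix of the same shape for $L'$, so
$\epsilon_j(L)=\epsilon_j(L')$ for $j<m$. Grouping the sum by $(\epsilon,L')$ and applying
Lemma \ref{lem:count} with $N=m$, we find that the $\Psi_{\nu,m}$ satisfy \eqref{eq:rec}.
\end{proof}

\begin{cor}\label{cor:param}
Let $p$ be any prime. If an eigenform $G$ of degree $m$ has the eigenvalue
$P_{\nu,m}(\mu_1,\dots,\mu_m)$ under $\TT_{\nu,m}$ for every $\nu$, then
\[
 Q_{G,p}(Y)=\prod_{j=1}^m(1-\mu_jY)(1-\mu_j^{-1}Y).
\]
\end{cor}

\begin{proof}
Regard $p$ as an indeterminate and put $y_j:=X_j+X_j^{-1}$. By \eqref{eq:rec}, $P_{\nu,m}$
is a polynomial in the $y_j$ over $\Z[p]$, of total degree $\nu$ and of degree at most one
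in each $y_j$. Its coefficient at $y_1\cdots y_\nu$ is a power of $p$. It is symmetric,
because by Proposition \ref{prop:phi}\,(2) it is symmetric for every odd prime value
of $p$. So the $P_{\nu,m}$ are related to the elementary symmetric polynomials in the $y_j$
by a triangular matrix invertible over $\Z[p^{\pm1}]$.
The product \eqref{eq:euler} equals $\prod_j(1-y_jY+Y^2)$, and hence is uniquely of the
form $\sum_\nu C_\nu(p,Y)P_{\nu,m}$ with $C_\nu\in\Z[p^{\pm1},Y]$. This is the expression
that defines $Q_{G,p}$ for odd $p$, and therefore also for $p=2$. Being an identity in
$p$, it can be evaluated at any prime and at $X_j=\mu_j$.
\end{proof}

\section{Maass relation for Ikeda lifts and the main theorem}

Put $r:=2n-2$. By \eqref{eq:rec} there are Laurent polynomials $A_\nu(X)$ and $B_\nu(X)$,
independent of the weight, such that
\begin{equation}\label{eq:AB}
 P_{\nu,r}(X_1,p^{n-2}X,p^{n-3}X,\dots,p^{2-n}X)
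 =A_\nu(X)+B_\nu(X)\,p(X_1+X_1^{-1}).
\end{equation}

\begin{theorem}\label{th:maass}
For every prime $p$ and every $\nu$, the first Fourier-Jacobi coefficient $\psi$ of
$I_{2n}(h)$ satisfies
\[
 \psi|\TT_{\nu,r}^\uparrow=A_\nu(\alpha_p)\,\psi+B_\nu(\alpha_p)\,\psi|\TT_{1,1}^\downarrow .
\]
\end{theorem}

\begin{proof}
Put $\mathcal R(X):=\TT_{\nu,r}^\uparrow-A_\nu(X)-B_\nu(X)\TT_{1,1}^\downarrow$, and let
$\ell>2r+2$. Apply $\Phi^{r-1}$ to Proposition \ref{prop:duality}. On the left it commutes
with $\TT_{\nu,r}^\uparrow$. On the right we use Proposition \ref{prop:phi}\,(1) for
$m=r,\dots,2$. This is the recursion \eqref{eq:rec} at
$X_m=p^{n-m}\cdot p^{\ell-n-\frac12}$. Since $r+1=2n-1$, we obtain
\begin{equation}\label{eq:maassE}
 E_\ell^{(2n-1)}\big|\mathcal R(p^{\ell-n-\frac12})=0 .
\end{equation}

Choosing coset representatives with $C=0$, we write $\mathcal R(X)$ as a finite sum
$\sum_\eta\rho_\eta(X)\,\eta$. Here the $\rho_\eta$ are Laurent polynomials, the $\eta$ are
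as in \eqref{eq:q} with $U_\eta\in\mathrm{GL}_{2n}(\Z[1/p])$, and neither depends on the
weight. Fix a rational $T>0$ with last entry $1$, and put $T_\eta:=T[U_\eta^{-1}]$. Then
\[
 D_{T_\eta}=D_T,\qquad f_{T_\eta}=|\det U_\eta|^{-1}f_T,\qquad
 \tilde F_q(T_\eta,X)=\tilde F_q(T,X)\quad(q\ne p).
\]
By \eqref{eq:q} and \eqref{eq:coef}, the coefficients of $\bq^T$ in
$\psi|\mathcal R(\alpha_p)$ and in \eqref{eq:maassE} are
\begin{gather}
 c(|D_T|)\,f_T^{k-n-\frac12}\,\Omega_T(\alpha_p)\prod_{q\ne p}\tilde F_q(T,\alpha_q),
 \label{eq:c1}\\
 c_\ell(|D_T|)\,f_T^{\ell-n-\frac12}\,\Omega_T(p^{\ell-n-\frac12})
 \prod_{q\ne p}\tilde F_q(T,q^{\ell-n-\frac12}),\label{eq:c2}
\end{gather}
with one and the same Laurent polynomial
\[
 \Omega_T(X):=\sum_\eta\rho_\eta(X)\,\zeta_\eta(T_\eta)\,|\det U_\eta|^{n+\frac12}\,
 \tilde F_p(T_\eta,X).
\]
If $\tilde F_q(T,X)$ is the zero polynomial for some $q\ne p$, then \eqref{eq:c1} vanishes.
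Otherwise the product in \eqref{eq:c2}, which has only finitely many factors different
from $1$, is non-zero for all large $\ell$. As \eqref{eq:c2} vanishes, $\Omega_T$ has
infinitely many zeros. Hence $\Omega_T=0$, and \eqref{eq:c1} vanishes again.
Since $\psi$ is a cusp form, $\psi|\mathcal R(\alpha_p)$ has no other terms.
\end{proof}

\begin{theorem}\label{th:main}
Let $k$ be even and $n\ge2$. Let $h\in S^+_{k-n+\frac12}(\Gamma_0^{(1)}(4))$ and
$g\in S^+_{k-\frac12}(\Gamma_0^{(1)}(4))$ be Hecke eigenforms. Then $\FF_{h,g}$ lies in
$S^+_{k-\frac12}(\Gamma_0^{(2n-2)}(4))$. If it is not zero, it is an eigenform of the
Hecke operators at all primes, and
\[
 L(s,\FF_{h,g})=L(s,g)\prod_{i=1}^{2n-3}L(s-i,h).
\]
\end{theorem}

\begin{proof}
The restriction $\psi^\flat:=\psi\left(\smat\tau00\omega,(z_1,z_2)\right)$ is a Jacobi cusp
form in $(\tau,z_1)$ and in $(\omega,z_2)$. So it lies in the tensor product of the spaces
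of Jacobi cusp forms of degrees $r$ and $1$. The series $\theta_{(\mu_1,\mu_2)}$ restricts
to $\theta_{\mu_1}(\tau,z_1)\theta_{\mu_2}(\omega,z_2)$, and therefore
\[
 F^\flat:=F\left(\smat\tau00\omega\right)=(\sigma\otimes\sigma)(\psi^\flat)
 \in S^+_{k-\frac12}(\Gamma_0^{(r)}(4))\otimes S^+_{k-\frac12}(\Gamma_0^{(1)}(4)).
\]
This proves the first assertion.

Under the restriction, $G_r^\uparrow$ and $G_1^\downarrow$ act on the first and the second
tensor factor. Theorem \ref{th:maass} thus gives
\[
 F^\flat|_\tau\TT_{\nu,r}=A_\nu(\alpha_p)F^\flat+B_\nu(\alpha_p)\,F^\flat|_\omega\TT_{1,1}.
\]
We take the Petersson product with $g$ in the variable $\omega$. The operator $\TT_{1,1}$
is hermitian, and its eigenvalue on $g$ is the real number $p(\beta_p+\beta_p^{-1})$.
By \eqref{eq:AB},
\[
 \FF_{h,g}|\TT_{\nu,r}
 =P_{\nu,r}(\beta_p,\,p^{n-2}\alpha_p,\,p^{n-3}\alpha_p,\dots,p^{2-n}\alpha_p)\,\FF_{h,g}
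\]
for all $p$ and $\nu$. Hence $\FF_{h,g}$ is an eigenform if it is not zero. The exponents
$n-2,\dots,2-n$ are symmetric about $0$, so Corollary \ref{cor:param} gives
\[
 Q_{\FF_{h,g},p}(Y)=\prod_{\pm}\Big\{(1-\beta_p^{\pm1}Y)
 \prod_{i=1}^{2n-3}(1-\alpha_p^{\pm1}p^{i+1-n}Y)\Big\}.
\]
For $Y=p^{k-\frac32-s}$ we have $p^{i+1-n}Y=p^{k-n-\frac12-(s-i)}$. Taking the product
over all $p$ yields the formula for $L(s,\FF_{h,g})$.
\end{proof}

\end{document}
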